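\documentclass[12pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\m{\mathfrak m}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\coker{\operatorname{coker}}
\newcommand\im{\operatorname{im}}
\newcommand\ext{\mathcal{E}\!xt}

\begin{document}
\title{Quot schemes on 3-folds and matrix transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
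A theorem of A.~Gholampour and M.~Kool relates the Euler characteristics of the Quot schemes of points of a rank 2 reflexive sheaf $\cR$ on a 3-fold to those of $\ext^1(\cR,\O)$. We give a short proof which needs no Hall algebras, stacks, stable pairs, or Serre correspondence.

The key statement is that a square matrix over $\C[\![x_1,x_2,x_3]\!]$ and its transpose present modules whose Quot schemes have equal virtual Poincar\'e polynomials. It follows by linear algebra from the skew-symmetry of the cross product. The resulting formula applies to the cokernel of any map of vector bundles on a smooth quasi-projective 3-fold.
\end{abstract}

\section{Introduction}

Let $\F$ be a coherent sheaf on a smooth quasi-projective 3-fold $X$ over $\C$. Write $\Quot(\F,n)$ for the scheme of its 0-dimensional quotients of length $n$, and $e(\cdot)$ for topological Euler characteristic. We are interested in
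$$
Z(\F) := \sum_{n=0}^{\infty} e\big(\Quot(\F,n)\big) \, q^n.
$$
The basic example is J.~Cheah's formula \cite{Che}
\begin{equation} \label{cheah}
Z(\O_X) = M(q)^{e(X)}, \qquad M(q) := \prod_{k>0} (1-q^k)^{-k}.
\end{equation}

Next take $X = \C^3$ and $v_1,v_2,v_3 \in \Z_{>0}$, and consider
\begin{equation} \label{toricR}
\cR_v := \coker\big( (x_1^{v_1},x_2^{v_2},x_3^{v_3}) : \O_X \longrightarrow \O_X^{\oplus 3} \big).
\end{equation}
Up to isomorphism, these are the torus equivariant rank 2 reflexive sheaves on $\C^3$ which are not locally free (\cite[Prop.~3.4]{GKY}, \cite[Sect.~4]{GK1}). A.~Gholampour, M.~Kool, and B.~Young found the following formula \cite{GKY}. A proof by double dimers is presented by T.~Benko and Young in \cite{BY}.

\begin{theorem}[Gholampour-Kool-Young] \label{box}
For all $v_1,v_2,v_3 \in \Z_{>0}$, we have
$$
Z(\cR_v) = M(q)^2 \prod_{i=1}^{v_1} \prod_{j=1}^{v_2} \prod_{k=1}^{v_3} \frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}.
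$$
\end{theorem}

Gholampour and Kool explained this factorization by a general result \cite[Thm.~1.2]{GK1}. The purpose of this paper is to give a simple proof of it.

\begin{theorem}[Gholampour-Kool] \label{main}
For every rank 2 reflexive sheaf $\cR$ on a smooth projective 3-fold $X$, we have
$$
Z(\cR) = M(q)^{2e(X)} \, Z\big(\ext^1(\cR,\O_X)\big),
$$
and $Z(\ext^1(\cR,\O_X))$ is a polynomial of degree $c_3(\cR)$.
\end{theorem}

The original statement also assumes $H^1(\det \cR) = H^2(\det \cR) = 0$ and the existence of a cosection cutting out a curve. An argument of J.~Rennemo, included in \cite{GK1}, removes these assumptions. We never use them.

The proof in \cite{GK1} passes to stable pairs by the Serre correspondence and then adapts a Hall algebra argument of J.~Stoppa and R.~P.~Thomas \cite{ST}. The sequel \cite{GK2} extends this method to torsion free sheaves of homological dimension $\leq 1$. For slope stable sheaves, S.~Beentjes and A.~Ricolfi \cite{BR} gave another proof using higher rank stable pairs. All three proofs take place in D.~Joyce's motivic Hall algebra. We replace this theory by one statement about matrices.

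Let $A := \C[\![x_1,x_2,x_3]\!]$. For an $a \times b$ matrix $\varphi$ over $A$, let $N_\varphi$ be the quotient of $A^{\oplus b}$ by the submodule generated by the rows of $\varphi$. Let $\Quot(N_\varphi,n)$ be the variety of its submodules of colength $n$, and let $P(\cdot)$ denote the virtual Poincar\'e polynomial (Section \ref{moduli}).

\begin{theorem} \label{local}
For every square matrix $\varphi$ over $A$ and every $n \geq 0$, we have
$$
P\big(\Quot(N_\varphi,n)\big) = P\big(\Quot(N_{\varphi^t},n)\big).
$$
\end{theorem}

We have not found this symmetry in the literature. Any matrix can be made square by adding zeros, and this leads to the following formula.

\begin{theorem} \label{global}
Let $\alpha : \cE_1 \rightarrow \cE_0$ be any map between locally free sheaves of ranks $a$ and $b$, respectively, on a smooth quasi-projective 3-fold $X$. Then
$$
Z(\coker \alpha) = M(q)^{(b-a)e(X)} \, Z(\coker \alpha^*).
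$$
\end{theorem}

\begin{remark}
The sheaf $\coker \alpha^*$ is an Auslander transpose of $\F = \coker \alpha$ \cite{AB}. For injective $\alpha$ it equals $\ext^1(\F,\O_X)$. So Theorem \ref{global} contains the formula of Theorem \ref{main}, as well as its higher rank version \cite[Thm.~1.1]{GK2}.
\end{remark}

\subsection{Idea of proof}

There are three steps.
\begin{enumerate}
\item A quotient of $N_\varphi$ with a basis is a triple $B$ of commuting nilpotent matrices together with a solution of $\varphi(B) w = 0$ which generates. If we drop the condition that $w$ generates, then the count is symmetric under $\varphi \leftrightarrow \varphi^t$, because a square matrix and its transpose have the same nullity.
\item By Nakayama's lemma, $w$ fails to generate exactly when $w$ and the images of the $B_i$ lie in a proper subspace. Counting solutions with such a subspace of codimension $d$ is again a problem of type (1), with $\varphi$ replaced by $\varphi \oplus \kappa^{\oplus d}$. Here $\kappa$ is the matrix of the cross product with $(x_1,x_2,x_3)$. Since $\kappa^t = -\kappa$, these counts are symmetric too.
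\item A presentation matrix of $\cR$ has two more columns than rows. After adding two zero rows, its transpose presents $\ext^1(\cR,\O_X) \oplus \O_X^{\oplus 2}$. The summand $\O_X^{\oplus 2}$ produces the factor $M(q)^{2e(X)}$.
\end{enumerate}
The point of (3) is that we compare two sheaves of the \emph{same} rank. This gives an exact equality of polynomials. We therefore need neither the theorem on limits of Hall products \cite[Thm.~4.34]{ST} used in \cite{GK1}, nor Joyce's no-poles theorem used in \cite{Bri}.

\begin{remark}[Origin of the ingredients]
Step (1) is a matrix counterpart of \cite[Lem.~2.2]{GK1} and \cite[Lem.~4.10]{ST}. The identity $\kappa^t = -\kappa$ expresses the self-duality of the Koszul complex. It takes over the role of Serre duality in \cite[Thm.~4.32]{ST}, where the virtual Poincar\'e polynomial is shown to vanish on Hall commutators. Recovering surjections from all maps by inclusion-exclusion is also part of \cite{Bri,ST,GK1}, and using only semisimple cokernels is P.~Hall's enumeration principle \cite{Hal}. The description of Quot schemes by commuting matrices is classical; see \cite{HJ} for its use in motivic counts. Lemma \ref{standard} is standard, cf.~\cite[Prop.~2.3]{GK2}, and the box count in Section \ref{toric} is the one in \cite{GK1}. No result on wall-crossing or Hall algebras is used below.
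\end{remark}

\section{Moduli spaces} \label{moduli}

\subsection{Invariants}

A variety is a reduced separated scheme of finite type over $\C$, possibly reducible. All loci carry their reduced structure. Besides \eqref{cheah}, we use the following standard facts.
\begin{itemize}
\item[(P)] Each variety $Y$ has a virtual Poincar\'e polynomial $P(Y) \in \Z[z]$. It is additive over finite partitions into locally closed subsets and multiplicative on products, hence on Zariski locally trivial fibrations. Moreover $P(\C) = z^2$ and $P(Y)|_{z=1} = e(Y)$ \cite[Sect.~4.5]{Ful}. In particular $P(\GL_n) = \prod_{i=0}^{n-1}(z^{2n} - z^{2i}) \neq 0$.
\item[(E1)] If $Y \rightarrow S$ and $Y' \rightarrow S$ are morphisms whose fibres over each closed point have equal Euler characteristics, then $e(Y) = e(Y')$ \cite{Mac}. In particular, bijective morphisms preserve $e$.
\item[(E2)] If $\C^*$ acts on $Y$, then $e(Y) = e(Y^{\C^*})$ \cite{BB}.
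\end{itemize}

\subsection{Moduli of matrices}

Let $\m \subset A$ be the maximal ideal. Denote by $C_n$ the variety of triples $B = (B_1,B_2,B_3)$ of commuting nilpotent $n \times n$ matrices. Any product of $n$ of the $B_i$ is zero. So $g(B)$ is defined for all $g \in A$ and depends polynomially on $B$. This makes $\C^n$ into an $A$-module $\C^n_B$, and all $A$-module structures on $\C^n$ arise in this way.

For an $a \times b$ matrix $\varphi$ over $A$, let $\varphi(B)$ be the $an \times bn$ matrix with blocks $\varphi_{ij}(B)$. Define
$$
H_n(\varphi) := \big\{ (B,w) \in C_n \times (\C^n)^b \ : \ \varphi(B) w = 0 \big\}.
$$
A homomorphism out of $N_\varphi$ is given by the images $w_1, \ldots, w_b$ of the generators, subject to the relations. Hence the fibre of $H_n(\varphi)$ over $B$ is $\Hom_A(N_\varphi,\C^n_B)$.

\begin{lemma} \label{lem1}
If $\varphi$ is square, then $P(H_n(\varphi)) = P(H_n(\varphi^t))$.
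\end{lemma}
\begin{proof}
Put $B^t := (B_1^t,B_2^t,B_3^t)$. Then $\varphi^t(B^t) = \varphi(B)^t$, and this square matrix has the same nullity as $\varphi(B)$. So the involution $B \mapsto B^t$ of $C_n$ takes the locally closed locus where $\varphi(B)$ has nullity $k$ onto the locus where $\varphi^t(B)$ has nullity $k$. Over these loci, $H_n(\varphi)$ and $H_n(\varphi^t)$ are vector bundles of rank $k$. Apply (P) and sum over $k$.
\end{proof}

\subsection{Moduli of quotients}

Let $N$ be a finitely generated $A$-module. A submodule of colength $n$ contains $\m^n N$. These submodules therefore form a closed subvariety $\Quot(N,n)$ of a Grassmannian of $N/\m^n N$. It carries a tautological quotient bundle of rank $n$.

For $(B,w) \in H_n(\varphi)$, consider the subspace
$$
U(B,w) := \langle w_1, \ldots, w_b \rangle + \im B_1 + \im B_2 + \im B_3 \subset \C^n.
$$
For $0 \leq c \leq n$, let $H_{n,c}(\varphi) \subset H_n(\varphi)$ be the locus where $U(B,w)$ has codimension $c$. This is a rank condition on the matrix $(w \,|\, B_1 \,|\, B_2 \,|\, B_3)$. So $H_{n,c}(\varphi)$ is locally closed, and over it the spaces $U(B,w)$ form a subbundle $U$ of the trivial bundle $\C^n$.

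\begin{lemma} \label{lem2}
We have $P(H_{n,0}(\varphi)) = P(\GL_n) \, P(\Quot(N_\varphi,n))$.
\end{lemma}
\begin{proof}
If $f : N_\varphi \rightarrow \C^n_B$ corresponds to $(B,w)$, then $U(B,w) = \im f + \m \, \C^n_B$. By Nakayama's lemma, $(B,w) \in H_{n,0}(\varphi)$ if and only if $f$ is surjective. Giving such a pair is the same as giving the submodule $\ker f$ and a basis of $N_\varphi/\ker f$. This identifies $H_{n,0}(\varphi)$ with the frame bundle of the tautological bundle on $\Quot(N_\varphi,n)$, which is Zariski locally trivial with fibre $\GL_n$.
\end{proof}

\section{Transposition calculation}

\subsection{Local calculation}

Let $\Gr(d,c)$ be the Grassmannian of codimension $d$ subspaces of $\C^c$, and write $\oplus$ for the block diagonal sum of matrices. Set
$$
\kappa := \begin{pmatrix} 0 & -x_3 & x_2 \\ x_3 & 0 & -x_1 \\ -x_2 & x_1 & 0 \end{pmatrix}.
$$
For $B \in C_n$ and $u = (u_1,u_2,u_3) \in (\C^n)^3$, we have
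\begin{equation} \label{curl}
\kappa(B) u = 0 \quad \Longleftrightarrow \quad B_i u_j = B_j u_i \ \text{ for all } i,j.
\end{equation}

\begin{lemma} \label{key}
For any matrix $\varphi$ over $A$ and $0 \leq d \leq n$, we have
\begin{equation} \label{keyeq}
\sum_{c=d}^{n} P\big(\Gr(d,c)\big) \, P\big(H_{n,c}(\varphi)\big) = P\big(\Gr(d,n)\big) \, P\big(H_{n-d}(\varphi \oplus \kappa^{\oplus d})\big).
\end{equation}
\end{lemma}
\begin{proof}
We show that both sides equal $P(I)$, where
$$
I := \big\{ (B,w,W) \in H_n(\varphi) \times \Gr(d,n) \ : \ U(B,w) \subset W \big\}.
$$

First project to $H_n(\varphi)$. Over $H_{n,c}(\varphi)$, the variety $I$ is the Grassmann bundle of codimension $d$ subspaces of the rank $c$ vector bundle $\C^n/U$. It is empty when $c<d$. This gives the LHS.

Now project to $\Gr(d,n)$. This map is $\GL_n$-equivariant and the orbit map $\GL_n \rightarrow \Gr(d,n)$ has Zariski local sections, so it is a Zariski locally trivial fibration. Take $W = \C^{n-d} \oplus 0$. The condition $U(B,w) \subset W$ says
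$$
B_i = \begin{pmatrix} B_i' & u_i \\ 0 & 0 \end{pmatrix}, \qquad w_j = \begin{pmatrix} w_j' \\ 0 \end{pmatrix},
$$
where $B_i'$ has size $(n-d) \times (n-d)$ and $u_i$ has size $(n-d) \times d$. We have
$$
B_i B_j = \begin{pmatrix} B_i' B_j' & B_i' u_j \\ 0 & 0 \end{pmatrix},
$$
and $B_i$ is nilpotent if and only if $B_i'$ is. Hence $(B,w)$ lies in $H_n(\varphi)$ exactly when
$$
B' \in C_{n-d}, \qquad \varphi(B') w' = 0, \qquad B_i' u_j = B_j' u_i \ \text{ for all } i,j.
$$
By \eqref{curl}, the last condition says that for each $k = 1, \ldots, d$, the triple of $k$th columns of $u_1,u_2,u_3$ lies in $\ker \kappa(B')$. So the fibre is $H_{n-d}(\varphi \oplus \kappa^{\oplus d})$, which gives the RHS.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The matrix $\varphi \oplus \kappa^{\oplus d}$ is square and its transpose is $\varphi^t \oplus (-\kappa)^{\oplus d}$. The sign does not affect kernels. By Lemma \ref{lem1}, the RHS of \eqref{keyeq} is therefore unchanged when $\varphi$ is replaced by $\varphi^t$. On the LHS, the term $c=d$ has coefficient 1. Descending induction on $d = n, \ldots, 0$ gives
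$$
P\big(H_{n,d}(\varphi)\big) = P\big(H_{n,d}(\varphi^t)\big).
$$
Take $d=0$, apply Lemma \ref{lem2}, and cancel the non-zero polynomial $P(\GL_n)$.
\end{proof}

\begin{remark}
In two variables, the analog of $\kappa$ is the $1 \times 2$ matrix $(-x_2 \ \ x_1)$, and Theorem \ref{local} is false. Indeed, let $\varphi$ be this matrix with a zero row added. Then $N_\varphi \cong (x_1,x_2)$ and $N_{\varphi^t} \cong \C \oplus \C[\![x_1,x_2]\!]$. For $n=4$, the Euler characteristics are $p(5) = 7$ and $p(4)+p(3) = 8$, where $p$ is the partition function.
\end{remark}

\subsection{Global calculation}

For each closed point $x$ of $X$, fix an isomorphism $\widehat{\O}_{X,x} \cong A$. The completed stalk $\widehat{\F}_x$ of a coherent sheaf $\F$ is then a finitely generated $A$-module.

\begin{lemma} \label{standard}
Let $\F$ and $\G$ be coherent sheaves on $X$.
\begin{enumerate}
\item We have $Z(\F \oplus \G) = Z(\F) \, Z(\G)$.
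\item If $e(\Quot(\widehat{\F}_x,n)) = e(\Quot(\widehat{\G}_x,n))$ for all $x$ and $n$, then $Z(\F) = Z(\G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\C^*$ scale the summand $\G$. A subsheaf of $\F \oplus \G$ is invariant if and only if it is the direct sum of a subsheaf of $\F$ and a subsheaf of $\G$. So $\bigsqcup_{i+j=n} \Quot(\F,i) \times \Quot(\G,j)$ maps bijectively onto the fixed locus in $\Quot(\F \oplus \G,n)$. Apply (E1) and (E2).

(2) Consider the morphism $\Quot(\F,n) \rightarrow \Sym^n X$ sending a quotient to its support counted with multiplicities \cite[Ex.~4.3.6]{HL}. A 0-dimensional sheaf is the direct sum of its stalks. So for distinct points $y_i$, the product $\prod_i \Quot(\widehat{\F}_{y_i},n_i)$ maps bijectively onto the fibre over $\sum_i n_i y_i$. The same holds for $\G$. Apply (E1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Define
$$
\F := \coker \alpha \oplus \O_X^{\oplus a}, \qquad \G := \coker \alpha^* \oplus \O_X^{\oplus b}.
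$$
Fix $x \in X$ and trivialize $\cE_1$ and $\cE_0$ near $x$. Then the completed stalks of $\coker \alpha$ and $\coker \alpha^*$ are $N_\psi$ and $N_{\psi^t}$ for an $a \times b$ matrix $\psi$ over $A$. Add $b$ zero rows and $a$ zero columns to $\psi$ to obtain a square matrix $\varphi$. Zero rows impose no relations and zero columns add free generators, so
$$
N_\varphi \cong N_\psi \oplus A^{\oplus a} \cong \widehat{\F}_x, \qquad N_{\varphi^t} \cong N_{\psi^t} \oplus A^{\oplus b} \cong \widehat{\G}_x.
$$
Theorem \ref{local} at $z=1$ and Lemma \ref{standard}(2) give $Z(\F) = Z(\G)$. By Lemma \ref{standard}(1) and \eqref{cheah}, this reads
\[
Z(\coker \alpha) \, M(q)^{a e(X)} = Z(\coker \alpha^*) \, M(q)^{b e(X)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A reflexive sheaf on a smooth variety has depth $\geq 2$ at all points of codimension $\geq 2$ \cite[Prop.~1.3]{Har}. By the Auslander-Buchsbaum formula, $\cR$ is locally free away from finitely many points and has a locally free resolution
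$$
0 \longrightarrow \cE_1 \stackrel{\alpha}{\longrightarrow} \cE_0 \longrightarrow \cR \longrightarrow 0.
$$
Here $b-a = 2$ and $\coker \alpha^* = \ext^1(\cR,\O_X)$. So Theorem \ref{global} gives the formula.

The sheaf $\ext^1(\cR,\O_X)$ has finite length $\ell$. It has exactly one quotient of length $\ell$ and none of greater length, so its generating function is a polynomial of degree $\ell$. Finally $\ell = c_3(\cR)$ by \cite[Prop.~2.6]{Har}.\footnote{This is stated there for $\mathbb P^3$, so we recall why it holds on $X$. Dualizing the resolution gives $[\cR^*] = [\cE_0^*] - [\cE_1^*] + [\ext^1(\cR,\O_X)]$ in $K$-theory. The structure sheaf of a point has $c_3 = 2$, so $c_3(\cR^*) = -c_3(\cR) + 2\ell$. On the other hand $\cR^* \cong \cR \otimes (\det \cR)^{-1}$ \cite[Prop.~1.10]{Har}, and in rank 2 tensoring by a line bundle does not change $c_3$.}
\end{proof}

\section{Toric calculation} \label{toric}

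We finish by deducing Theorem \ref{box}. Theorem \ref{global} applies directly to the map \eqref{toricR} on $\C^3$, with no need to compactify. Since $e(\C^3) = 1$, it gives
$$
Z(\cR_v) = M(q)^2 \, Z\big( \O_{\C^3}/(x_1^{v_1},x_2^{v_2},x_3^{v_3}) \big).
$$
The torus $\C^{*3}$ acts on the Quot schemes on the RHS. Its fixed points are the monomial ideals containing $x_1^{v_1},x_2^{v_2},x_3^{v_3}$, which correspond to plane partitions in a box with sides $v_1,v_2,v_3$. By (E2), the last factor enumerates these plane partitions by size. MacMahon's formula \cite[(7.109)]{Sta} says that this generating function is the triple product in Theorem \ref{box}.

\end{document}
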